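\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\M}{{\bf M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\title{The PCT Theorem in Curved Spacetime without Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known proofs of the PCT theorem for the operator product expansion (OPE) in curved spacetime assume analytic dependence on the metric. We determine what remains true when the dependence on the metric and the microlocal spectrum condition are imposed only in their smooth forms. In every dimension $D\ge2$, we prove that PCT then holds to all orders in the curvature. The scaling degree of any violation is at most that of the $k$-th variation of the OPE coefficients under a dilation of the metric, for every $k$. These statements hold at spacelike separations and for Gaussian smearing, and the bound holds for all test functions if the coefficients have expansions in powers and logarithms. As a consequence, the full PCT theorem holds, with no analyticity assumption, for theories that scale almost homogeneously. The bound is attained by a free scalar field that satisfies all of the smooth axioms and violates PCT.
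\end{abstract}

\section{Analytic versus smooth assumptions in the PCT theorem}
\label{sec:intro}

The PCT theorem in Minkowski spacetime rests on complex analysis. Positivity of the energy makes vacuum expectation values boundary values of holomorphic functions, and the reflection $x\to-x$ can be reached from the identity through complex Lorentz transformations \cite{jost,sw}. A general spacetime, however, is only smooth. Moreover, the microlocal spectrum condition \cite{bfk}, which replaces positivity of the energy, controls singularities only up to smooth functions. It is therefore not evident how much of the theorem should survive.

A PCT theorem for the operator product expansion (OPE) was proven by Hollands \cite{h04} on real analytic spacetimes, and by Hollands and Wald \cite{hw10} within their axiomatic framework. It compares a background $\M=(M,g_{ab},\tau,o)$ with the background $\bar\M=(M,g_{ab},-\tau,o)$, which has the opposite time orientation and the same spacetime orientation. In $D=4$ dimensions it reads
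\begin{equation}
\label{pct}
C^j_{1\dots n}[\bar\M]\approx
\overline{C^{j^\dagger}_{1^\dagger\dots n^\dagger}[\M]}\;
i^{-F_j+F_1+\dots+F_n}(-1)^{-U_j+U_1+\dots+U_n}.
\end{equation}
Here $F$ is the Bose/Fermi parity of a field and $U$ counts its unprimed spinor indices. The symbol $\approx$ means that the difference has scaling degree $-\infty$ on the total diagonal. We shall call such a difference \emph{flat}.

Both \cite{h04} and \cite{hw10} assume that the coefficients depend analytically on analytic metrics. Khavkine and Moretti \cite{km} later showed that the corresponding assumption can be removed from the classification of Wick powers. In the review \cite{review}, the axioms (C1)--(C9) accordingly require only smooth dependence. Equation \eqref{pct} is stated there as a consequence of these smooth axioms, with reference to \cite{hw10} for the details. In this paper, we settle the status of that statement and prove a sharp PCT theorem in the smooth setting.

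\begin{itemize}
\item The smooth axioms alone do not imply \eqref{pct}. A free scalar field provides a counterexample (Theorem \ref{thm:example}).
\item They do imply \eqref{pct} to all orders in the curvature, together with a bound on any violation which the counterexample attains (Theorem \ref{thm:main}). This is our main result.
\item If the coefficients have an expansion in tensors, no regularity of these tensors in the metric is needed. Given locality, PCT holds precisely when the part of the expansion that depends on the time orientation is negligible. Jost's converse also holds (Theorem \ref{thm:tensor}).
\item The violation is absent in theories with a renormalization group equation whose couplings stay bounded at short distances. For almost homogeneous scaling, we obtain \eqref{pct} in full, with no analyticity assumption (Theorem \ref{thm:rg}).
\end{itemize}

In general, these positive results hold at mutually spacelike points, and for Gaussian test functions without restriction on the points. They extend to all test functions under an additional hypothesis on the coefficients, such as an expansion in powers and logarithms. We show by a second example that some such hypothesis is necessary.

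Our arguments build on three known ideas: Jost's use of spacelike points \cite{jost}, the continuation of a single boost to rapidity $i\pi$ \cite{bw}, and the Taylor expansion in a dilation of the metric \cite{hw02,h04}. The new difficulty is that neither holomorphy nor any identity is exact. A holomorphic function that is small on part of the boundary need not be small on the rest of it, so the usual uniqueness theorems cannot simply be applied ``modulo flat terms.''

\section{PCT violation for a free Klein-Gordon field}
\label{sec:example}

Let $D=4$, with signature $(-+++)$, and fix a unit of length. Choose a smooth function $b$ on $\R$ that vanishes on $(-\infty,1]$ and is positive on $(1,\infty)$. On any background, define
\begin{equation}
\psi[\M]=\pm\, b(-\nabla^aR\,\nabla_aR),
\end{equation}
where $R$ is the scalar curvature and the upper sign is taken where $R$ increases toward the future. The sign matters only where $\nabla^aR$ is timelike, and there it is locally constant. Thus $\psi$ is a smooth, local and covariant scalar, it is jointly smooth in smooth families of metrics, and
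\begin{equation}
\psi[\bar\M]=-\psi[\M].
\end{equation}
It is non-zero, for example, in the Einstein-de Sitter universe at times $t\le1$, where $R=4/(3t^2)$. A non-polynomial function is to be expected here, since polynomial Lagrangians obey a PCT theorem \cite{gt}. Sign factors for timelike vectors have been used to build \emph{nonlocal} PCT-violating models in \cite{cdnt}.

We start from the conformally coupled Klein-Gordon (KG) field $\hat\phi$ of mass $m>0$ and its Wick monomials, which form the standard model of the axioms \cite{hw10,review,h07,kw}. We define a new theory by assigning to $\M$ the KG OPE coefficients of
\[
\hat\M=(M,\hat g_{ab},\tau,o),\qquad \hat g_{ab}=e^{2\psi[\M]}g_{ab},
\]
and then replacing $\hat\phi$ by $\phi=e^\psi\hat\phi$. The field $\phi$ obeys
\begin{equation}
\big(\nabla^a\nabla_a-\tfrac16R-m^2e^{2\psi}\big)\phi=0 .
\end{equation}
The theory coincides with the usual one on every spacetime of constant scalar curvature.

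\begin{theorem}
\label{thm:example}
This theory satisfies the axioms (C1)--(C9) of \cite{review}. At every point $y$ with $\psi(y)\ne0$, the coefficient $C^0_{\phi\phi}$ of the identity violates \eqref{pct}. The violation cannot be removed by a redefinition of $\phi$ in terms of fields of no higher dimension.
\end{theorem}

\begin{proof}
The axioms are inherited from the KG theory. The metrics $g$ and $\hat g$ have the same causal relations, so $\hat\M$ is globally hyperbolic and (C4) holds. Since $\psi$ is local and covariant, an embedding of backgrounds $\M\to\M'$ is also an embedding $\hat\M\to\hat\M'$, which gives (C1). Null geodesics and their parallel transported cotangent vectors are conformally invariant, which gives (C7). Smooth families $\M$ yield smooth families $\hat\M$, which gives (C9). The remaining axioms involve only $\dagger$, the identity, positivity, and asymptotic scaling (along merger trees, for associativity). They do not depend on the choice of smooth coordinates or positive volume element. Finally, multiplying a field by the positive covariant scalar $e^\psi$ affects none of the axioms.

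The identity coefficient has the Hadamard form
\begin{equation}
\label{had}
C^0_{\phi\phi}(x_1,x_2)=\frac{e^{\psi(x_1)+\psi(x_2)}}{4\pi^2}
\left(\frac{V_0}{\varrho_+}+V_1\log\varrho_+\right).
\end{equation}
Here $\varrho_+$ is the squared geodesic distance of $\hat g$ with the usual $i0$ prescription, $V_0$ is the square root of the Van Vleck determinant, and $V_1$ is real and smooth with $V_1(x,x)=m^2/4$.

For later use, we expand \eqref{had} for a smooth family of metrics $g_s$ in normal coordinates about $y$. The pullback of $\hat g_s$ under $x\to\epsilon x$ is $\epsilon^2h_{s,\epsilon}$, where $h_{s,\epsilon}(x)=\hat g_s(\epsilon x)$ is smooth in $(s,\epsilon)$ up to $\epsilon=0$. Hence
\begin{equation}
\label{hadscaled}
C^0_{\phi\phi}(\epsilon x)=\frac{e^{\psi_s(\epsilon x_1)+\psi_s(\epsilon x_2)}}{4\pi^2}
\left(\epsilon^{-2}\frac{V_0}{\varrho_+}[h_{s,\epsilon}]
+V_{1,s}(\epsilon x)\big(\log\varrho_+[h_{s,\epsilon}]+2\log\epsilon\big)\right).
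\end{equation}
The two distributions that depend on $h_{s,\epsilon}$ are smooth in $(s,\epsilon)$, because they are built by pulling back fixed Minkowski distributions under the submersion $(x_1,x_2)\mapsto\exp_{x_2}^{-1}(x_1)$. Now
\[
h_{s,\epsilon}=e^{2\psi_s(0)}\big(1+2\epsilon\,x\cdot\partial\psi_s(0)\big)\eta+O(\epsilon^2).
\]
To this order, $h_{s,\epsilon}$ is obtained from a constant multiple of the Minkowski metric $\eta$ by a special conformal transformation. The resulting conformal weight of $V_0/\varrho_+$ cancels the prefactor in \eqref{hadscaled} up to $O(\epsilon^2)$. We obtain
\begin{equation}
\label{hadexp}
C^0_{\phi\phi}[g_s](\epsilon x)=\frac{1}{4\pi^2\epsilon^2(x_1-x_2)^2_+}
+\frac{m^2}{8\pi^2}\,e^{2\psi_s(0)}\log\epsilon+O(1),
\end{equation}
where the remainder and each of its $s$-derivatives are bounded as distributions.

Reversing the time orientation conjugates the first term and changes the sign of $\psi$. Therefore
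\begin{equation}
\label{violation}
\Big(C^0_{\phi\phi}[\bar\M]-\overline{C^0_{\phi\phi}[\M]}\Big)(\epsilon x)
=-\frac{m^2}{4\pi^2}\sinh\big(2\psi(y)\big)\log\epsilon+O(1),
\end{equation}
which is not flat.

The only fields of dimension at most one are combinations of $\phi$ and ${\bf 1}$. Suppose that \eqref{pct} held after replacing $\phi$ by $a_+\phi+c_+{\bf 1}$ on $\M$ and by $a_-\phi+c_-{\bf 1}$ on $\bar\M$, with smooth real coefficients and $a_\pm(y)\ne0$. It would then hold for the commutators of the new fields. These are multiples of ${\bf 1}$, so they are unaffected by redefinitions of other fields. Up to flat terms, they equal $2i\,a_\pm(x_1)a_\pm(x_2)$ times the imaginary part of \eqref{had}. The terms of order $\epsilon^{-2}$ give $a_+(y)^2=a_-(y)^2$. At timelike separation only the logarithm in \eqref{had} contributes, and the limit $\epsilon\to0$ gives $a_+(y)^2e^{2\psi(y)}=a_-(y)^2e^{-2\psi(y)}$. This contradicts $\psi(y)\neq0$.
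\end{proof}

There is no conflict with \cite{h04,hw10}, since $\psi$ is not analytic in the metric. Note that $\psi$ vanishes to all orders in an expansion about flat space. We shall see that this is a general feature of PCT violation.

\section{The smooth axioms in normal coordinates}
\label{sec:axioms}

We now take any $D\ge2$ and state precisely the parts of the axioms that we use. Fix $n\ge2$ fields, a further field labelled $j$, and a point $y$. Choose an oriented and time oriented orthonormal frame at $y$ (a spin frame, if spinors occur). Use the associated normal coordinates, and trivialize all bundles by radial parallel transport. The background near $y$ is then described by a \emph{normal metric}, that is, a smooth Lorentzian metric on a ball about $0\in\R^D$ with $g_{\mu\nu}(x)x^\nu=\eta_{\mu\nu}x^\nu$. We write
\begin{align*}
C[g](x)&=C^j_{1\dots n}(x_1,\dots,x_n;0),\\
C^\rev[g](x)&=(-1)^{\nu(\nu-1)/2}\,C^j_{n\dots1}(x_n,\dots,x_1;0),
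\end{align*}
where $\nu=F_1+\dots+F_n$. These are distributions near $0\in\R^N$, $N=nD$, with values in a finite dimensional representation of the spin group.

For such a distribution $u$, put
\[
u_\epsilon(f)=\epsilon^{-N}\langle\chi u,f(\cdot/\epsilon)\rangle ,
\]
where $\chi$ is a cutoff equal to $1$ near $0$. If $f$ is a Schwartz function, changing $\chi$ changes $u_\epsilon(f)$ by $O(\epsilon^\infty)$, that is, by $O(\epsilon^\delta)$ for every $\delta$. The scaling degree $\sd\,u$ is the infimum of the $d$ such that $u_\epsilon(f)=O(\epsilon^{-d})$ for all $f\in C_0^\infty(\R^N)$. We write $\sd_O\,u$ if $f$ is restricted to $C_0^\infty(O)$ for an open cone $O$, and we say that $u\approx0$ on $O$ if $\sd_O\,u=-\infty$. We write $\sd_G\,u$ if $f$ ranges instead over the Gaussian wave packets
\[
f(x)=P(x)e^{-Q(x)+a\cdot x},
\]
with $P$ a polynomial, $Q$ a positive definite real quadratic form, and $a\in\mc^N$.

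Let $Kx=(x^1,x^0,0,\dots,0)$, and let $\Lambda_t=e^{tK}$ be the boost in the $(0,1)$-plane. Then
\[
J=\Lambda_{i\pi}={\rm diag}(-1,-1,1,\dots,1).
\]
These maps act on each $x_a$ and, by push-forward, on metrics. With $\kappa$ the generator of the boost on the field indices, define
\[
(U(t)u)(x)=e^{t\kappa}u(\Lambda_{-t}x),\qquad (\J u)(x)=e^{i\pi\kappa}u(Jx).
\]
We shall need the cones
\begin{align*}
S&=\{x:\ x_a-x_b\text{ is $\eta$-spacelike for all }a\ne b\},\\
\W&=\{x:\ x^1_a-x^1_{a+1}>|x^0_a-x^0_{a+1}|\text{ for }a<n\},\\
\Gamma&=\{k:\ k_1+\dots+k_a\in V^*\text{ for }a<n,\ \ k_1+\dots+k_n=0\}.
\end{align*}
Here $V^*$ consists of the covectors that are non-negative on future directed vectors, and Fourier inversion uses $e^{-ik\cdot x}$. We have $\W\cup J\W\subset S$, $JS=S$ and $J\Gamma=-\Gamma$. We denote by $\WF_0(u)$ the fiber over $0$ of the smooth wave front set.

Our hypotheses, for all normal metrics, are as follows.
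\begin{itemize}
\item (H1) \emph{Covariance.} $C[\Lambda_tg]\approx U(t)C[g]$ for real $t$, and likewise for $C^\rev$.
\item (H2) \emph{Weak locality.} $C[g]\approx C^\rev[g]$ on $S$.
\item (H3) \emph{Spectrum condition.} $\WF_0(C[g])\subset\Gamma$ and $\WF_0(C^\rev[g])\subset-\Gamma$.
\item (H4) \emph{Smooth dependence.} For a smooth family $g_a$ over a compact box of parameters, $C[g_a]$ and $C^\rev[g_a]$ are represented by smooth maps from the box into the distributions on a fixed neighborhood of $0$. All of their parameter derivatives obey (H3).
\end{itemize}
These are consequences of (C1), (C4), (C7) and (C9), respectively. In (H3), the sum $k_1+\dots+k_a$ is the total future directed momentum flowing from the first $a$ points to the others. Condition (H4) follows from the wave front set definition of smooth dependence in \cite[App.~A]{hw02}, since that definition allows one to differentiate in $a$ and then fix $a$ \cite[Thms.~8.2.4, 8.2.12]{hormander}.

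OPE coefficients are defined only up to flat terms. For families, we understand all flat errors to be uniform in the parameters. This applies to (H1) and (H2), to changes of representative, and to restricting or reparametrizing a family. Such relations can be differentiated in the parameters. Indeed, let $\varphi_\epsilon(a)$ be a smeared error term. By (H4), $\varphi''_\epsilon=O(\epsilon^{-d})$ uniformly for some $d$, so
\[
|\varphi'_\epsilon|\le 2\epsilon^{-\delta}\sup|\varphi_\epsilon|+O(\epsilon^{\delta-d})
\]
for every $\delta>0$. Hence $\varphi'_\epsilon=O(\epsilon^\infty)$ uniformly.

Reflecting the frame by $J$ gives an oriented and time oriented frame for $\bar\M$, in which the metric is $Jg$. We define the \emph{PCT defect} by
\begin{equation}
\label{defect}
\Delta[g]=C[Jg]-\J C^\rev[g].
\end{equation}
For $D=4$, the relation $\Delta[g]\approx0$ is \eqref{pct}, with the two sides referred to opposite frames. To see this, compose $J$ with the rotation by $\pi$ in the $(2,3)$-plane. This turns $J$ into $-1$ and $e^{i\pi\kappa}$ into the factor $(-1)^U$ for each field. Axiom (C3) identifies the coefficient in the reversed order with the complex conjugate of the coefficient of the adjoint fields. Finally, $(-1)^{\nu(\nu-1)/2}=i^{\nu-F_j}$ because $\nu\equiv F_j$ modulo $2$.

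Let $\E=x\cdot\partial_x$. We say that $u$ is of \emph{power-log type} if for each $\delta$ there is a non-zero polynomial $p$ with $\sd\big(p(\E)u\big)<-\delta$. This includes every $u$ with an asymptotic expansion of $u(\epsilon x)$ in terms $\epsilon^a\log^l\epsilon$, with $a$ complex and finitely many terms below each order. Such distributions form a vector space that is preserved by $\J$.

\begin{lemma}
\label{lem:sd}
The scaling degree is unchanged if all Schwartz test functions are admitted. In particular, $\sd_G\,u\le\sd\,u$. If $u$ is of power-log type, then $\sd_G\,u=\sd\,u$.
\end{lemma}

\begin{proof}
Let $d>\sd\,u$. By the uniform boundedness principle, there is an $r$ such that, for $f$ supported in $|x|\le2$, we have $|u_\lambda(f)|\le c\lambda^{-d}\|f\|_{C^r}$ when $\lambda\le1$ and $|u_\lambda(f)|\le c\|f\|_{C^r}$ when $\lambda\ge1$. A Schwartz function can be written as $f(x)=\sum_{l\ge0}f_l(2^{-l}x)$, with $f_l$ supported in this ball and $\|f_l\|_{C^r}$ decreasing faster than any power of $2^{-l}$. Thus $u_\epsilon(f)=\sum_l2^{lN}u_{2^l\epsilon}(f_l)=O(\epsilon^{-d})$.

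Now let $u$ be of power-log type, and suppose that $\sd_G\,u<d:=\sd\,u$. The operator $\E$ raises neither degree. Choose $p$ with $\sd(p(\E)u)<d$ and apply its linear factors one at a time. This yields a distribution $v$, a number $a\in\mc$ and a $d'<d$ with
\[
\sd\,v=d,\qquad\sd_G\,v<d,\qquad\sd\big((\E-a)v\big)<d'.
\]
For Schwartz $f$, we then have $(\epsilon\partial_\epsilon-a)v_\epsilon(f)=O(\epsilon^{-d'})$. If ${\rm Re}\,a>-d$, integration from $\epsilon=1$ gives $\sd\,v\le\max(-{\rm Re}\,a,d')<d$, a contradiction. If ${\rm Re}\,a\le-d$, integration from $\epsilon=0$ gives $v_\epsilon(f)=c(f)\epsilon^a+O(\epsilon^{-d'})$. The functional $c$ is a pointwise limit of tempered distributions, so it is tempered. It vanishes on all Hermite functions because $\sd_G\,v<d$. Hence $c=0$ and $\sd\,v\le d'$, again a contradiction.
\end{proof}

\section{Analytic continuation up to flat errors}
\label{sec:continuation}

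This section provides substitutes for the two function theoretic steps in Jost's proof: uniqueness of boundary values, and invariance under the complex boost. We first record how smallness propagates for families of holomorphic functions. Part (ii) below is the identity theorem for holomorphic generalized functions in the sense of Colombeau \cite{cg,psv}. Vector valued functions are treated componentwise.

\begin{lemma}
\label{lem:small}
(i) Let $Z$ be a compact subset of the interior of a closed rectangle $\mathcal R\subset\mc$. There is an $\omega\in(0,1)$ with the following property for all $d,\delta\ge0$. Let $H_\epsilon$ be continuous on $\mathcal R$, holomorphic in its interior, and uniformly $O(\epsilon^{-d})$. If $H_\epsilon=O(\epsilon^\delta)$ at each point of one side, then $H_\epsilon=O(\epsilon^{\omega\delta-d-1})$ at each point of $Z$.

(ii) Let $H_\epsilon$ be holomorphic on a connected open subset of $\mc^N$ and locally uniformly bounded by powers of $1/\epsilon$. If $H_\epsilon=O(\epsilon^\infty)$ at each point of a non-empty open subset, then $H_\epsilon=O(\epsilon^\infty)$ locally uniformly everywhere.
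\end{lemma}

\begin{proof}
Take any sequence $\epsilon\to0$. The functions $v_\epsilon=\log|H_\epsilon|/\log(1/\epsilon)$ are subharmonic and locally uniformly bounded above.

For (i), bound $v_\epsilon(\zeta)$ by the integral of $\max(v_\epsilon,-\delta)$ against the harmonic measure of $\zeta$. Fatou's lemma gives $\limsup v_\epsilon(\zeta)\le d-\omega\delta$, where $\omega$ is the least harmonic measure of a side as seen from $Z$.

For (ii), work on a relatively compact connected open subset that meets the given open set. Such a sequence either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$ \cite[Thm.~4.1.9]{hormander}. The second alternative is excluded, since $v_\epsilon\to-\infty$ on an open set.
\end{proof}

We now associate holomorphic functions with a distribution $u$ satisfying $\WF_0(u)\subset\Gamma$. Let $T$ be the open convex cone of all $v=(v_1,\dots,v_n)$ for which every $v_a-v_{a+1}$ is future directed timelike. For $k\in\Gamma\setminus0$ and $v\in T$,
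\[
k\cdot v=\sum_{a<n}(k_1+\dots+k_a)\cdot(v_a-v_{a+1})>0.
\]
Let $T_0\subset T$ be compact and convex with non-empty interior. Let $T_1$ be the closed cone that it generates, and put $\Omega=\R^N-i\,{\rm int}\,T_1$. For small $c>0$, the set
\[
\Gamma_1=\{k:\ k\cdot v\ge c|k|\text{ for all }v\in T_0\}
\]
contains a conic neighborhood of $\Gamma\setminus0$. If the support of $\chi$ is small enough, $\widehat{\chi u}$ therefore decreases rapidly outside $\Gamma_1$ \cite[Sec.~8.1]{hormander}. Also $|\widehat{\chi u}(k)|\le{\rm const}\,(1+|k|)^r$, where $r$ is the order of $u$ near $0$. Define
\begin{equation}
\label{Phi}
\Phi(z)=(2\pi)^{-N}\int_{\Gamma_1}\widehat{\chi u}(k)\,e^{-ik\cdot z}\,dk .
\end{equation}
This function is holomorphic on $\Omega$ and is bounded by ${\rm const}\,(1+|{\rm Im}\,z|^{-N-r})$. Its boundary value $u_+$ satisfies $\chi u=u_++h$, where $h$ is smooth with bounded derivatives.

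Let $h_\delta$ be the Taylor polynomial of $h$ of degree less than the integer $\delta$. Bound the homogeneous Taylor term of degree $l$ by $A_l|z|^l$. Choose $l(\epsilon)\to\infty$ so slowly that $A_l\le1/\epsilon$ for $l<l(\epsilon)$. Summing a geometric series gives, for each $\delta$,
\begin{equation}
\label{borel}
h_{l(\epsilon)}(\epsilon z)-h_\delta(\epsilon z)=O(\epsilon^\delta)
\end{equation}
locally uniformly on $\mc^N$. In particular, $h_{l(\epsilon)}(\epsilon x)-h(\epsilon x)=O(\epsilon^\infty)$ for real $x$. We put
\[
\Phi_\epsilon(z)=\Phi(\epsilon z)+h_{l(\epsilon)}(\epsilon z).
\]

\begin{lemma}
\label{lem:H}
Let $A_\zeta$ be invertible affine maps of $\mc^N$ depending holomorphically on $\zeta\in\mc$, and let $f\in C_0^\infty(\R^N)$. Suppose that $-{\rm Im}\,A_\zeta x\in T_1$ for $x\in{\rm supp}\,f$ and $\zeta$ in a closed rectangle $\mathcal R$. Then
\[
H_\epsilon(\zeta)=\int\Phi_\epsilon(A_\zeta x)f(x)\,dx ,
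\]
defined by inserting \eqref{Phi} and integrating over $x$ first, is continuous on $\mathcal R$, holomorphic in its interior, and uniformly $O(\epsilon^{-N-r})$. Where $A_\zeta$ is real,
\[
H_\epsilon(\zeta)=\int u(\epsilon A_\zeta x)f(x)\,dx+O(\epsilon^\infty).
\]
The estimates are uniform over bounded sets of $f$ and compact families of $A_\zeta$.
\end{lemma}

\begin{proof}
For $k\in\Gamma_1$, we have $|e^{-i\epsilon k\cdot A_\zeta x}|\le1$ on ${\rm supp}\,f$. The phase is affine in $x$, and its complex gradient has norm at least ${\rm const}\,\epsilon|k|$. Integration by parts thus bounds the $x$-integral by $c_p(1+\epsilon|k|)^{-p}$ for every $p$, uniformly on $\mathcal R$. The $k$-integral then converges uniformly and is $O(\epsilon^{-N-r})$. For real $A_\zeta$, use Parseval's formula and \eqref{borel}.
\end{proof}

Our substitute for the uniqueness of boundary values is the following.

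\begin{lemma}
\label{lem:unique}
Let $\WF_0(u)\subset\Gamma$ and $u\approx0$ on $\W$. Then $\sd_G\,u=-\infty$. If, in addition, $u\approx u'$ on $S$ for some $u'$ with $\WF_0(u')\subset-\Gamma$, then $u\approx0$ on $S$.
\end{lemma}

\begin{proof}
We first show that $\Phi_\epsilon$ is small throughout $\Omega$. Take $x_0\in\W$ and $v_0\in{\rm int}\,T_0$. Let $\varphi(x,v)$ be a smooth function of integral one, radial about $(x_0,v_0)$ and supported in $\W\times{\rm int}\,T_0$. Consider
\[
H_\epsilon(\zeta)=\iint\Phi_\epsilon(x-\zeta v)\,\varphi(x,v)\,dx\,dv,
\qquad|{\rm Re}\,\zeta|\le a,\quad0\le{\rm Im}\,\zeta\le2 .
\]
Let $a$ be small. For real $\zeta$, Lemma \ref{lem:H} shows that $H_\epsilon(\zeta)$ equals $u_\epsilon$ of a test function supported in $\W$, up to $O(\epsilon^\infty)$. Lemma \ref{lem:small}(i) therefore gives $H_\epsilon(i)=O(\epsilon^\infty)$. By the mean value property, $H_\epsilon(i)=\Phi_\epsilon(x_0-iv_0)$. The points $x_0-iv_0$ fill an open set, so Lemma \ref{lem:small}(ii) yields
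\begin{equation}
\label{tube}
\Phi_\epsilon=O(\epsilon^\infty)\quad\text{locally uniformly on }\Omega .
\end{equation}

Next, let $f$ be a Gaussian wave packet and write $\langle x\rangle=(1+|x|^2)^{1/2}$. For small $c>0$, $f$ has Gaussian decay between $\R^N$ and the contour $z(x)=x-ic\langle x\rangle v_0$. Cauchy's theorem in the direction $v_0$ gives
\begin{equation}
\label{contour}
\epsilon^{-N}\langle u_++h_\delta,f(\cdot/\epsilon)\rangle
=\int(\Phi+h_\delta)(\epsilon z(x))\,f(z(x))\det z'(x)\,dx .
\end{equation}
(One applies it to $(\Phi+h_\delta)(\epsilon z-i\theta v_0)$ and lets $\theta\downarrow0$.) The points $z(x)/\langle x\rangle$ lie in a compact set $Z\subset\Omega$. For $z\in Z$, we have $|(\Phi+h_\delta)(\lambda z)|\le c_\delta\lambda^\delta$ for all $\lambda>0$. For small $\lambda$ this follows from \eqref{borel} and \eqref{tube}. For the other $\lambda$ it holds because $\Phi(\lambda z)$ is bounded and $\deg h_\delta<\delta$. Hence \eqref{contour} is $O(\epsilon^\delta)$. Since $|h(x)-h_\delta(x)|\le{\rm const}\,|x|^\delta$, we conclude that $u_\epsilon(f)=O(\epsilon^\delta)$. This proves the first assertion.

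For the second, let $f\in C_0^\infty(S)$ and put
\[
H^+_\epsilon(\zeta)=\int\Phi_\epsilon(x-\zeta v_0)f(x)\,dx,\qquad{\rm Im}\,\zeta\ge0 .
\]
Define $H^-_\epsilon$ for ${\rm Im}\,\zeta\le0$ in the same way from $u'$, with all cones reversed. Since $u'\approx0$ on $\W$, \eqref{tube} shows that both functions are $O(\epsilon^\infty)$ off the real axis.

On a small real interval about $0$, the jump $H^+_\epsilon-H^-_\epsilon$ is $O(\epsilon^\infty)$ in the $C^1$ norm. Indeed, the translates of $f$ and $v_0\cdot\partial f$ that occur form a bounded subset of $C_0^\infty(S)$, and $u\approx u'$ on $S$. Multiply the jump by a cutoff equal to $1$ near $0$, and let $L_\epsilon$ be the Cauchy transform of the product. Then $L_\epsilon=O(\epsilon^\infty)$ uniformly, and by Plemelj's formula it has the same jump near $0$. The functions $H^\pm_\epsilon-L_\epsilon$ thus join to a holomorphic function on a fixed disc about $0$. By Lemma \ref{lem:small}(ii), this function is $O(\epsilon^\infty)$ at $0$. Hence $u_\epsilon(f)=H^+_\epsilon(0)+O(\epsilon^\infty)=O(\epsilon^\infty)$.
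\end{proof}

The next lemma replaces the Bargmann-Hall-Wightman theorem. Lemma \ref{lem:small} gives no information at the boundary point $i\pi$. We therefore continue inward from both edges of the strip and compare the results in the middle.

\begin{lemma}
\label{lem:boost}
Let $\WF_0(u)\subset\Gamma$. There are constants $\omega\in(0,1)$ and $d_1\ge0$ with the following property. If $\delta\ge0$, and if finitely many distributions $u_l$, $l\in\mathbb Z$, satisfy
\[
\sd_S\Big(U(t)u-\sum_le^{lt}u_l\Big)<-\delta\quad\text{for every }t\in\R,
\]
then
\[
\sd_\W\Big(\J u-\sum_l(-1)^lu_l\Big)\le d_1-\omega\delta .
\]
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\W)$, and let $\mathcal R$ be the rectangle of all $\zeta=t+i\theta$ with $|t|\le1$ and $0\le\theta\le\pi$. We have
\[
-{\rm Im}\,\Lambda_{-\zeta}x=\sin\theta\;\Lambda_{-t}Kx,
\]
and $\Lambda_{-t}Kx\in T$ for $x\in\W$. Choose $T_0$ to contain these vectors for $|t|\le1$ and $x\in{\rm supp}\,f$. Lemma \ref{lem:H} then applies to
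\[
H_\epsilon(\zeta)=e^{\zeta\kappa}\int\Phi_\epsilon(\Lambda_{-\zeta}x)f(x)\,dx .
\]
Up to $O(\epsilon^\infty)$, this function equals $(U(t)u)_\epsilon(f)$ at $\zeta=t$ and $(\J U(t)u)_\epsilon(f)$ at $\zeta=t+i\pi$. Put
\[
X_\epsilon(\zeta)=\sum_le^{l\zeta}(u_l)_\epsilon(f),\qquad
Y_\epsilon(\zeta)=\sum_le^{l(\zeta-i\pi)}(\J u_l)_\epsilon(f).
\]
Since $\W\cup J\W\subset S$, we have $H_\epsilon-X_\epsilon=O(\epsilon^\delta)$ at each point of the lower side of $\mathcal R$, and $H_\epsilon-Y_\epsilon=O(\epsilon^\delta)$ at each point of the upper side.

The coefficients of an exponential polynomial with given exponents are fixed linear combinations of its values at finitely many points of any given segment. Hence $X_\epsilon$ and $Y_\epsilon$ are $O(\epsilon^{-N-r})$ on $\mathcal R$. Apply Lemma \ref{lem:small}(i) to $H_\epsilon-X_\epsilon$ and to $H_\epsilon-Y_\epsilon$, with $Z=[-\frac12,\frac12]+i\pi/2$. With $d_1=N+r+1$, we find
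\[
X_\epsilon-Y_\epsilon=O(\epsilon^{\omega\delta-d_1})
\]
at each point of $Z$. By interpolation again, this bound holds for every coefficient of $X_\epsilon-Y_\epsilon$, and thus at $\zeta=i\pi$. There, $X_\epsilon=\sum_l(-1)^l(u_l)_\epsilon(f)$ and $Y_\epsilon=(\J u)_\epsilon(f)+O(\epsilon^\delta)$.
\end{proof}

\section{The PCT theorem on smooth spacetimes}
\label{sec:theorem}

A normal metric $g$ is joined to the Minkowski metric by the normal metrics
\[
(g_s)_{\mu\nu}(x)=g_{\mu\nu}(sx),\qquad0\le s\le1 .
\]
Taylor expansion in $s$ is the expansion in the curvature and its derivatives at $y$. Let $\sigma_k$ be the infimum of the $d$ such that, for all $f\in C_0^\infty(\R^N)$,
\begin{equation}
\label{sigma}
\sup_{0\le s\le1}\Big(\big|(\partial_s^kC[Jg_s])_\epsilon(f)\big|
+\big|(\partial_s^kC^\rev[g_s])_\epsilon(f)\big|\Big)=O(\epsilon^{-d}),
\end{equation}
and let $\sigma=\inf_{k\ge0}\sigma_k$. Thus $\sigma_k$ measures the short distance singularity of the $k$-th order response to curvature.

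\begin{theorem}
\label{thm:main}
Assume (H1)--(H4), and let $g$ be any smooth normal metric.
\begin{itemize}
\item[(a)] Every Taylor coefficient $\Delta_l=\partial_s^l\Delta[g_s]|_{s=0}$ satisfies $\sd_S\,\Delta_l=\sd_G\,\Delta_l=-\infty$.
\item[(b)] The defect itself satisfies $\sd_S\,\Delta[g]\le\sigma$ and $\sd_G\,\Delta[g]\le\sigma$.
\item[(c)] If $C[Jg]$ and $C^\rev[g]$ are of power-log type, then $\sd\,\Delta[g]\le\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $l$, and put $B[g]=\partial_s^lC[g_s]|_{s=0}$. Define $B^\rev[g]$ in the same way from $C^\rev$. As explained in section \ref{sec:axioms}, these distributions inherit (H1)--(H3).

We claim that, up to a flat term, $B[g]$ is a polynomial in the Taylor coefficients of $g$ at $0$. The argument is that of the scaling expansion in \cite{hw02}. Write
\[
g_s(x)=\eta+p(sx)+s^{l+1}\rho_s(x),
\]
where $p$ is the Taylor polynomial of $g-\eta$ of degree $l$ and $\rho_s(x)$ is jointly smooth. The polynomial $p$ belongs to the finite dimensional space $\mathcal P$ of symmetric polynomial tensors of degree at most $l$ with $p_{\mu\nu}(x)x^\nu=0$. The tensor $\rho_s$ obeys the same linear condition. Thus, for $(p',a,s)$ near $0$ in $\mathcal P\times\R^2$, the metrics $\eta+p'+a\rho_s$ form a smooth family of normal metrics. Let $\Psi(p',a,s)$ represent $C$ on this family. Then
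\[
C[g_s]\approx\Psi\big(p(s\,\cdot),s^{l+1},s\big),\qquad\Psi(p',0,s)\approx C[\eta+p'].
\]
The argument $s^{l+1}$ does not contribute to the $l$-th derivative at $s=0$, so
\[
B[g]\approx\partial_s^lC[\eta+p(s\,\cdot)]\big|_{s=0}.
\]
By the chain rule, the right side is a polynomial in $p$. Its coefficients are derivatives of $p'\mapsto C[\eta+p']$ at $p'=0$, and they do not depend on $g$. This proves the claim.

The components of $\Lambda_tp$ are Laurent polynomials in $e^t$, and setting $e^t=-1$ gives $Jp$. Hence there are finitely many distributions $u_m$ with
\[
U(t)B[g]\approx B[\Lambda_tg]\approx\sum_me^{mt}u_m,\qquad B[Jg]\approx\sum_m(-1)^mu_m .
\]
Lemma \ref{lem:boost} applies for every $\delta$ and gives $\J B[g]\approx B[Jg]$ on $\W$. By (H2), $\J B[g]\approx\J B^\rev[g]$ on $S$. Therefore
\[
\Delta_l=B[Jg]-\J B^\rev[g]\approx0\quad\text{on }\W .
\]
By (H3) and $J\Gamma=-\Gamma$, we have $\WF_0(\Delta_l)\subset\Gamma$. The distribution $\Delta'_l=B^\rev[Jg]-\J B[g]$ has $\WF_0(\Delta_l')\subset-\Gamma$, and $\Delta_l'\approx\Delta_l$ on $S$ by (H2). Lemma \ref{lem:unique} now proves (a).

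For $k\ge1$, Taylor's formula reads
\[
\Delta[g]\approx\sum_{l<k}\frac{\Delta_l}{l!}
+\int_0^1\frac{(1-s)^{k-1}}{(k-1)!}\,\partial_s^k\Delta[g_s]\,ds .
\]
The integral has scaling degree at most $\sigma_k$, and $\sd\,\Delta[g]\le\sigma_0$ by definition. Thus (b) follows from (a) and the first part of Lemma \ref{lem:sd}. The second part of that lemma gives (c).
\end{proof}

\paragraph{The bound is attained.}
Consider $C^0_{\phi\phi}$ in the theory of section \ref{sec:example}, at a point with $\psi(y)\ne0$. It is of power-log type by \eqref{hadscaled}. The leading term of \eqref{hadexp} is independent of $s$, so $\sigma_0=2$ and $\sigma_k\le0$ for all $k\ge1$. By \eqref{violation}, $\sd\,\Delta=\sd_S\,\Delta=0$. Theorem \ref{thm:main} and Lemma \ref{lem:sd} then give
\[
\sd\,\Delta=\sd_S\,\Delta=\sd_G\,\Delta=\sigma=0 .
\]
In particular, a bound on $\sigma_k$ that is uniform in $k$ does not suffice for PCT.

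\paragraph{The hypothesis in (c) cannot be omitted.}
Take $n=2$ with scalar fields. Define
\[
w(\xi)=\exp\big(-i[\log(-\xi^2)]^3\big)
\]
for future directed timelike $\xi$, and $w(\xi)=0$ otherwise. For every $g$, put $C[g]=w(x_1-x_2)$ and $C^\rev[g]=0$. Then (H1) and (H2) hold exactly, and there is no dependence on the metric, so $\sigma=-\infty$.

To verify (H3), and hence (H4), consider $\exp(-i(\log z^2-i\pi)^3)$ for $z=\xi-iv$ with $v$ future directed timelike. There $z^2\notin(-\infty,0]$, so this function is holomorphic. Writing $\log z^2-i\pi=a-i\theta$ with $0<\theta<2\pi$, we find that its modulus is $\exp(\theta^3-3a^2\theta)$, which is bounded. Its boundary value therefore has wave front set in $\R^D\times V^*$ \cite[Thm.~8.1.6]{hormander}. This boundary value equals $w$ in the future cone, where $\theta=0$. At spacelike and past timelike points we have $\theta=\pi$ and $\theta=2\pi$. There, all of its derivatives vanish faster than any power of $|\xi^2|$ as the light cone is approached. It thus differs from $w$ by a smooth function, which proves (H3).

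Nevertheless, $\Delta=C$ has scaling degree $0$. To see this, let $\varphi$ be a test function of integral one supported where $x_1-x_2$ is future directed timelike, and put $f^\epsilon=\varphi\,\overline{w(\epsilon(x_1-x_2))}$. Then $C_\epsilon(f^\epsilon)=1$, whereas $\|f^\epsilon\|_{C^r}=O(|\log\epsilon|^{2r})$. By the uniform boundedness principle, $\sd\,C<0$ is impossible. Thus the smooth spectrum condition permits slow oscillations at timelike separation that violate PCT and are invisible to Gaussian smearing. We claim only (H1)--(H4) for this example, not that it extends to a complete theory.

\medskip

The proof sketched in \cite{review} starts from an expansion of the form $\sum_Iq^I(y)W_I(x)$, where the $q^I$ are curvature polynomials. (For recent calculations of such terms, see \cite{cps}.) If an expansion in tensors is given, we can dispense with (H4) and allow the tensors to depend on the background in an arbitrary way.

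We say that $C$ has a \emph{tensor expansion} at $g$ if the following holds for each $\delta>0$. There are a finite direct sum $\mathcal Q$ of tensor powers of $\mc^D$, a linear map $W$ from $\mathcal Q$ to distributions, and elements $q,\bar q\in\mathcal Q$ such that
\begin{equation}
\label{tensor}
\sd_S\big(C[\Lambda_tg]-W(\Lambda_tq)\big)<-\delta\quad(t\in\R),\qquad
\sd_S\big(C[Jg]-W(J\bar q)\big)<-\delta .
\end{equation}
Here $q$ and $\bar q$ stand for the tensors $q^I[\M](y)$ and $q^I[\bar\M](y)$, both referred to the original frame. Curvature polynomials have $\bar q=q$, and so does any other tensor constructed without the time orientation.

\begin{theorem}
\label{thm:tensor}
Assume (H1), (H3) and a tensor expansion at $g$. Then any two of the following statements imply the third.
\begin{itemize}
\item[(i)] $\Delta[g]\approx0$ on $\W$.
\item[(ii)] $C[g]\approx C^\rev[g]$ on $J\W$.
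\item[(iii)] $\sd_\W\,W\big(J(\bar q-q)\big)\to-\infty$ as $\delta\to\infty$.
\end{itemize}
If (H2) holds, then (i) implies $\sd_S\,\Delta[g]=\sd_G\,\Delta[g]=-\infty$. If, moreover, $C[Jg]$ and $C^\rev[g]$ are of power-log type, it implies $\Delta[g]\approx0$.
\end{theorem}

\begin{proof}
Decompose $q=\sum_lq_l$ with $\Lambda_tq_l=e^{lt}q_l$, so that $Jq=\sum_l(-1)^lq_l$. By (H1) and \eqref{tensor}, Lemma \ref{lem:boost} applies to $u=C[g]$ and $u_l=W(q_l)$. It gives $\sd_\W(\J C[g]-W(Jq))\le d_1-\omega\delta$, with $d_1$ and $\omega$ independent of $\delta$. Combining this with the second relation in \eqref{tensor}, we get
\[
\sd_\W\Big(\Delta[g]-\J\big(C[g]-C^\rev[g]\big)-W\big(J(\bar q-q)\big)\Big)\le d_1-\omega\delta .
\]
Letting $\delta\to\infty$ proves the first assertion. The others follow from Lemma \ref{lem:unique}, with $u'=C^\rev[Jg]-\J C[g]$, and from Lemma \ref{lem:sd}.
\end{proof}

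When $\bar q=q$, statement (iii) is automatic, and we obtain Jost's equivalence between PCT and weak locality on smooth curved spacetimes. Theorem \ref{thm:tensor} also covers some theories to which Theorem \ref{thm:main} need not give PCT, namely those whose expansion involves non-polynomial functions of the curvature that do not refer to the time orientation.

\section{Theories with a renormalization group equation}
\label{sec:rg}

It remains to find conditions under which $\sigma=-\infty$. The metric $g$ at the points $\lambda x$ is isometric to the metric $\lambda^2g_\lambda$ at the points $x$. In the formulation of the renormalization group in \cite{hw03}, a constant rescaling of the metric is compensated by a change of the couplings and a mixing of the fields. This leads to the following hypothesis.

Let the theory belong to a family labelled by finitely many couplings $z$, which we treat as additional parameters in (H4). Suppose that $C$ and $C^\rev$ are entries of a finite column ${\bf C}$ of distributions, depending smoothly on the parameters, such that for every normal metric
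\begin{equation}
\label{rg}
\big(\E-s\partial_s-\beta(z)\cdot\partial_z+\gamma(z)\big){\bf C}[g_s,z]\approx0 .
\end{equation}
Here $\beta$ is a smooth vector field, $\gamma$ is a smooth matrix valued function, and \eqref{rg} is to hold uniformly for $0\le s\le1$ and $z$ in a compact box $\mathcal Z$. The running couplings solve $\mu\,dz/d\mu=\beta(z)$, with $z(1)$ the couplings of the given theory. Small $\mu$ corresponds to short distances.

We say that the theory \emph{scales almost homogeneously} if $\gamma$ is constant, $\beta_a(z)=b_az_a$ with all $b_a>0$, and $\mathcal Z$ contains $0$ and $z(1)$. This includes the case in which a non-zero polynomial in $\mathcal N=\E-s\partial_s-\sum_ab_az_a\partial_{z_a}$ annihilates the coefficients up to flat terms, since one may include their images under powers of $\mathcal N$ in the column. For instance, the ordinary KG field has $z=m^2$, $b=2$ and $(\mathcal N+2)^2C^0_{\phi\phi}\approx0$. This is the type of scaling hypothesis used for Wick powers in \cite{km}.

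\begin{theorem}
\label{thm:rg}
Assume (H1)--(H4) and \eqref{rg}. If $z(\mu)\in\mathcal Z$ for $0<\mu\le1$, then $\sd_S\,\Delta[g]=\sd_G\,\Delta[g]=-\infty$ for every smooth normal metric. If the theory scales almost homogeneously, then $\Delta[g]\approx0$. In $D=4$, this is the PCT relation \eqref{pct} on every smooth spacetime.
\end{theorem}

\begin{proof}
The column ${\bf R}=\partial_s^k{\bf C}$ satisfies \eqref{rg} with $\gamma$ replaced by $\gamma-k$. Fix a test function $f$. After a rescaling, we may assume that its support lies in a small ball about $0$. For $\epsilon\le\lambda\le1$, put
\[
\varphi(\lambda)={\bf R}\big(s\epsilon/\lambda,\,z(\epsilon/\lambda)\big)_\lambda(f).
\]
Then, uniformly in $s$ and $\epsilon$,
\[
\lambda\varphi'(\lambda)=\big(k-\gamma(z(\epsilon/\lambda))\big)\varphi(\lambda)+O(\lambda^\infty),\qquad\varphi(1)=O(1).
\]
With $d=\sup_{\mathcal Z}\|\gamma\|$, Gr\"onwall's inequality gives $\varphi(\epsilon)=O(\epsilon^{k-d})$. Since $\varphi(\epsilon)={\bf R}(s,z(1))_\epsilon(f)$, applying this to $g$ and $Jg$ shows that
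\[
\sigma_k\le d-k .
\]
Thus $\sigma=-\infty$, and the first assertion follows from Theorem \ref{thm:main}(b).

In the almost homogeneous case, $\mathcal Z$ is mapped into itself as $\mu$ decreases. The derivative $\partial_s^k\partial_z^\alpha{\bf C}$ satisfies \eqref{rg} with $\gamma$ replaced by $\gamma-k-\alpha\cdot b$. By the same estimate, its scaling degree is at most $d-k-\alpha\cdot b$, uniformly on $[0,1]\times\mathcal Z$. The remainder in the Taylor expansion of ${\bf C}$ about $(s,z)=(0,0)$ therefore has arbitrarily low scaling degree. Each Taylor coefficient ${\bf R}_0$ obeys
\[
(\E+\gamma-k-\alpha\cdot b){\bf R}_0\approx0 .
\]
By the Cayley-Hamilton theorem, a non-zero polynomial in $\E$ annihilates its entries up to flat terms. Hence all entries of ${\bf C}$ are of power-log type, and Theorem \ref{thm:main}(c) applies.
\end{proof}

The first assertion allows logarithmically running couplings, provided that the coefficients remain smooth in the couplings up to the ultraviolet limit. It requires no expansion in powers of the distance.

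\section{Conclusions}

The analyticity axioms in the curved spacetime PCT theorem cannot simply be deleted, but they can be replaced by the scaling behavior of the theory. Under the smooth axioms, the violation of PCT at spacelike separations and for Gaussian smearing vanishes to all orders in the curvature and obeys the sharp bound of Theorem \ref{thm:main}. Almost homogeneous scaling excludes both the curvature couplings of section \ref{sec:example} and the timelike oscillations of section \ref{sec:theorem}, and it restores the full theorem. As in \cite{review}, all of our statements concern asymptotics at the total diagonal. We have not addressed hierarchical limits of the points, or a PCT isomorphism between the field algebras of $\M$ and $\bar\M$.

\end{document}
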